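\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\tr}{tr}
\newcommand{\eps}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\lt}{\mathrm{lt}}

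\title{Localisation in double $L$-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Double $L$-theory measures the gap between metabolic and hyperbolic objects among chain complexes with duality. Orson stated a localisation sequence $0\to L^n(A)\to D\Gamma^n(A\to S^{-1}A)\to DL^n(A,S)$ for commutative Noetherian rings with a half-unit. We show that these three groups are consecutive terms of a long exact sequence, for every ring with involution and every Ore localisation.

The zero on the left has to be corrected, since the symmetric signature of the $2$-torus lies in the kernel of the first map. We determine this kernel for every commutative ring with a half-unit: it is the image of the torsion $L$-classes that vanish over all henselisations. The first map is thus injective for Noetherian rings of dimension one and for the localisation of knot theory. For a smooth affine variety its kernel consists of the classes supported in codimension two.

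Finally, we show that the reduced and unreduced double Witt $\Gamma$-groups agree, which answers a question left open by Orson.
\end{abstract}

\section{Introduction}

A chain complex with Poincar\'e duality can be trivial in two senses. It may bound, in which case it is \emph{metabolic}. Or it may bound in two ways whose union is contractible, in which case it is \emph{hyperbolic}. For the torsion complexes of a localisation $(A,S)$, the first notion gives Ranicki's groups $L^n(A,S,\eps)$. The second gives Orson's \emph{double $L$-groups} $DL^n(A,S,\eps)$ \cite{Or1,Or2}, which contain obstructions to a knot being doubly slice.

The groups $L^n(A,S,\eps)$ are studied through a long exact localisation sequence. The main theorem of \cite[\S5.2]{Or1} asserts that, for a commutative Noetherian ring with a half-unit, there is an exact sequence
\begin{equation}\label{eq:orson}
0\to L^n(A,\eps)\xrightarrow{Di}D\Gamma^n(A\to S^{-1}A,\eps)\xrightarrow{D\partial}DL^n(A,S,\eps),
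\end{equation}
and the absence of a long exact sequence is remarked on there. The purpose of this paper is to supply the long exact sequence and to determine the kernel of $Di$, which turns out not to vanish in general.

We first remove all hypotheses on the ring. Call a nullcobordism \emph{split} if it is a direct summand of the complex that it bounds. In Section \ref{sec:DL} we use split nullcobordisms to define $DL^n$ and $D\Gamma^n$ over any ring with involution. When there is a half-unit, these are the groups presented by the generators and relations of \cite{Or1}.

\begin{theorem}[Long exact localisation sequence]\label{thm:A}
Suppose $(A,S)$ defines a localisation of any ring with involution, and let $n\geq0$. There are abelian groups $DL^n_r$ and $D\Gamma^n_r$, for $r\in\Z$, and a long exact sequence
\[
\dots\to DL^n_{r+1}\to L^{n+r}(A,\eps)\xrightarrow{Di}D\Gamma^n_r\xrightarrow{D\partial}DL^n_r\xrightarrow{Dj}L^{n+r-1}(A,\eps)\to\dots
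\]
with the following properties.
\begin{enumerate}
\item[(i)] $DL^n_0=DL^n(A,S,\eps)$ and $D\Gamma^n_0=D\Gamma^n(A\to S^{-1}A,\eps)$.
\item[(ii)] The kernel of $Di$ in $L^n(A,\eps)$ consists of the unions $F\cup G$ of two split nullcobordisms of a generator of $DL^n(A,S,\eps)$.
\item[(iii)] If $A$ contains a half-unit, then $DL^n_r$ is Ranicki's quadratic $L$-group $L_r(h\cB)$. Here $h\cB$ is the homotopy category of $S$-acyclic complexes concentrated in degrees $-n,\dots,1$, regarded as an additive category with $(n-1)$-dimensional duality. In particular $DL^n_r$ is $4$-periodic in $r$.
\end{enumerate}
\end{theorem}

Our main technical result identifies the kernel in (ii) in terms of classical $L$-theory. Let $R$ be the ring of central elements of $A$ fixed by the involution. For a prime $\p\subset R$, let $R^h_\p$ be the henselisation of $R_\p$ and put $A^h_\p=R^h_\p\otimes_RA$. Define the group of \emph{locally trivial} classes
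\[
L^{n+1}_\lt(A,S,\eps)=\ker\Big(L^{n+1}(A,S,\eps)\to\prod_\p L^{n+1}(A^h_\p,S,\eps)\Big).
\]

\begin{theorem}[Local--global theorem]\label{thm:B}
Suppose $A$ contains a half-unit and is commutative. More generally, $A$ may be finitely generated as a module over its centre, provided $S$ is central. Then for all $n\geq0$ the sequence
\begin{multline*}
L^{n+1}_\lt(A,S,\eps)\xrightarrow{j}L^n(A,\eps)\xrightarrow{Di}D\Gamma^n(A\to S^{-1}A,\eps)\\
\xrightarrow{D\partial}DL^n(A,S,\eps)\xrightarrow{Dj}L^{n-1}(A,\eps)\to\Gamma^{n-1}(A\to S^{-1}A,\eps)
\end{multline*}
is exact. The first and last maps come from the classical localisation sequence.
\end{theorem}

So \eqref{eq:orson} is exact if and only if $j$ kills the locally trivial classes. We will see that this holds for commutative Noetherian rings of Krull dimension at most one, and for the knot-theoretic localisation. It fails for a ring of dimension two, and it fails for every $n$ over suitable Laurent polynomial rings.

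For forms, the sequence of \cite[\S2.4]{Or1} involves a quotient $\widetilde{D\Gamma}^\eps$ of the double Witt $\Gamma$-group $D\Gamma^\eps$. Whether the two differ is left open in \cite[\S5.4]{Or1}.

\begin{theorem}[Double Witt group localisation sequence]\label{thm:C}
Suppose $(A,S)$ defines a localisation of any ring with involution containing a half-unit. Then $\widetilde{D\Gamma}^\eps(A\to S^{-1}A)=D\Gamma^\eps(A\to S^{-1}A)$, and there is a long exact sequence
\[
\dots\to DL^0_1\to W^\eps(A)\to D\Gamma^\eps(A\to S^{-1}A)\to DW^\eps(A,S)\to L^{-1}(A,\eps)\to\dots
\]
\end{theorem}

\subsection{A motivating example}

A generator of $D\Gamma^n$ can be viewed as an $n$-dimensional Poincar\'e pair $(X,C)$ with $S$-acyclic boundary $C$. It is $\partial$-double-nullcobordant in the sense of \cite{Or1} exactly when $C$ has a split nullcobordism $F$ with $[X\cup F]=0\in L^n(A,\eps)$. This is checked in Proposition \ref{prop:compare}.

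\begin{example}\label{ex:torus}
Let $A=\R[u^{\pm1},z^{\pm1}]$ with $\overline u=u^{-1}$ and $\overline z=z^{-1}$. Take $S=A\setminus\{0\}$ and $\eps=1$. The circle with holonomy $u$ gives a $1$-dimensional Poincar\'e complex $Y$ with differential $1-u:A\to A$, so $Y$ is $S$-acyclic. The graphs $\Delta_1$ and $\Delta_z$ of the isometries $1$ and $z$ of $Y$ are split nullcobordisms of $C=Y\oplus-Y$.

Glueing these two cylinders gives the mapping torus of $z$. This is the symmetric complex $T$ of the $2$-torus, which generates $L^2(A)\cong\Z$ by the Laurent splitting theorem \cite{Ran73}. Now $(\Delta_1,C)$ is $\partial$-double-nullcobordant, using $F=\Delta_1$. So is $(\Delta_1,C)\oplus-T$, using $F=\Delta_z$. Hence $Di[T]=0$, and \eqref{eq:orson} is not exact.
\end{example}

The complex $T$ is not itself $\partial$-double-nullcobordant, so $\partial$-double-cobordism is not transitive. The argument for transitivity in \cite[\S5.1]{Or1} glues two double-cobordisms along a common end, and this need not preserve complementarity. For instance, glueing a double-nullcobordism $F_\pm$ to itself gives complexes $F_\pm\cup F_\pm$, which contain $F_\pm$ as summands. One must therefore use the equivalence relation that double-cobordism \emph{generates}. The choice between $\Delta_1$ and $\Delta_z$ then becomes a term in the exact sequence.

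\subsection{Earlier work}

The classical localisation sequence is due to Ranicki and Vogel; see \cite{Ran81}. A first sequence for double Witt groups of isometric structures was given by Stoltzfus \cite{Sto}. The closest earlier work is \cite{Or1}, which introduced $D\Gamma^n$, $Di$ and $D\partial$ and argued for exactness at $D\Gamma^n$. It also mentions a continuation by one term to the right, for complexes without positivity conditions.

We work with the Poincar\'e categories of Lurie \cite{Lur} and Calm\`es et al.\ \cite{CDH1,CDH2,CDH3}. Proposition \ref{prop:heart} is a low-degree case of the weight theorems of Hebestreit--Steimle and Harpaz \cite{HS}, and we include its short proof. The proof of Theorem \ref{thm:B} borrows three classical ideas. These are Fitting's lemma in hermitian categories \cite{QSS}, Quillen's method of patching by means of an ideal \cite{Qui}, and Scharlau's transfer \cite{Sch}.

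\subsection{Organisation}

Section \ref{sec:L} recalls the algebraic surgery we need, and Section \ref{sec:DL} defines the groups. Theorem \ref{thm:A} is proved in Section \ref{sec:LES}. Theorem \ref{thm:B} is proved in Section \ref{sec:kernel}, which ends with examples. Section \ref{sec:witt} returns to forms and proves Theorem \ref{thm:C}.

\section{Algebraic $L$-theory}\label{sec:L}

\subsection{Some algebraic conventions}

Throughout, $A$ is a unital ring with involution and $\eps$ is a central unit with $\eps\overline\eps=1$. We say $(A,S)$ \emph{defines a localisation} if $S$ is an involution invariant multiplicative set of non-zero-divisors satisfying the Ore condition. A \emph{half-unit} is a central element $s$ with $s+\overline s=1$.

Let $\cP$ be the stable $\infty$-category of finite complexes of f.g.\ projective $A$-modules, and let $\cT\subset\cP$ consist of the $S$-acyclic ones. We write $\hom$ for mapping spectra, $[X,Y]=\pi_0\hom(X,Y)$, and $Y/X$ for the cofibre of a map $X\to Y$.

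An object of $\cP$ has \emph{weights in $[a,b]$} if it is equivalent to a complex concentrated in those degrees. It has weights $\geq a$ exactly when its homology vanishes below degree $a$. This is an example of a bounded weight structure \cite{Bon}, whose \emph{heart} consists of the objects of weight $0$. We use three properties of such structures:
\begin{itemize}
\item weight conditions are preserved by extensions and retracts;
\item $[X,Y]=0$ if $X$ has weights $\leq a$ and $Y$ has weights $>a$;
\item if $X$ has weights $\geq a$, there is a map $\Sigma^aB\to X$, with $B$ in the heart, whose cofibre has weights $>a$.
\end{itemize}

A \emph{Poincar\'e category} \cite[\S1]{CDH1} is a stable $\infty$-category $\cE$ with a reduced $2$-excisive functor $\cQ$ from $\cE^{\mathrm{op}}$ to spectra, whose cross effect is represented by a duality $D$:
\[
\cQ(X\oplus Y)\simeq\cQ(X)\oplus\cQ(Y)\oplus\hom(X,DY).
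\]
There is a cofibre sequence, with $\Lambda$ an exact functor,
\begin{equation}\label{eq:linear}
\hom(X,DX)_{h\Z/2}\to\cQ(X)\to\Lambda(X).
\end{equation}
Put $D_d=\Sigma^{-d}D$. A \emph{$d$-dimensional complex} is an object $P$ with a point $\theta\in\Omega^{\infty+d}\cQ(P)$. This determines $\theta_0:P\to D_dP$, and $P$ is \emph{Poincar\'e} if $\theta_0$ is an equivalence. We write $-P$ for $(P,-\theta)$. The cobordism group of $d$-dimensional Poincar\'e complexes is $L_d(\cE)$.

We give $\cP$ and $\cT$ the genuine $\eps$-symmetric structure. Its value on a f.g.\ projective module is the discrete group of $\eps$-symmetric forms. For $d\geq0$ the group $L_d(\cP)$ is Ranicki's $L^d(A,\eps)$ \cite[\S1.2]{CDH3}, and for $d<0$ we take this as the definition. Our objects are the \emph{duals} of the chain complexes of \cite{Ran80,Or1}. Thus a chain complex in degrees $0,\dots,n$ appears here with weights in $[-n,0]$.

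\begin{lemma}\label{lem:half}
If $A$ contains a half-unit, then for $X\in\cP$ and $d\in\Z$ the maps
\[
[X,D_dX]_{\Z/2}\to\pi_d\cQ(X)\to[X,D_dX]^{\Z/2}
\]
are isomorphisms. In particular $\theta\simeq0$ if and only if $\theta_0\simeq0$.
\end{lemma}

\begin{proof}
The transposition $\tau$ of $[X,D_dX]$ satisfies $s+\tau s\tau=1$, so its Tate cohomology vanishes. The homotopy groups of the first term of \eqref{eq:linear} are therefore the coinvariants, and the norm identifies these with the invariants. Hence $\Lambda$ vanishes on projective modules, and so vanishes identically.
\end{proof}

\subsection{Pairs, glueing and algebraic surgery}

A \emph{nullcobordism} of a $(d-1)$-dimensional Poincar\'e complex $(C,\phi)$ is a map $X\to C$ with a nullhomotopy of $\phi|_X$, such that the induced map $C/X\to D_{d-1}X$ is an equivalence. We also call $(X,C)$ a \emph{$d$-dimensional Poincar\'e pair}. A \emph{cobordism} $C\leftarrow W\to C'$ is a nullcobordism of $C\oplus-C'$.

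Given a $d$-dimensional complex $(P,\theta)$ and a map $i:U\to P$, write
\[
\omega_U=D_d(i)\,\theta_0\,i:U\to D_dU,\qquad U^\perp=\fib\big(D_d(i)\,\theta_0:P\to D_dU\big).
\]
We use the following standard constructions; see \cite[\S\S3--4]{Ran80}, \cite[\S2]{CDH1}, \cite[\S2.4, \S4.4]{CDH2} and \cite[\S1.1]{CDH3}.

\begin{enumerate}
\item[(L1)] \emph{Thickening.} Poincar\'e pairs $(X,C)$ of dimension $d$ correspond to $d$-dimensional complexes $P$. The Thom complex of a pair is $P=\fib(X\to C)$. The thickening of $P$ is the pair $X=D_dP$, $C=\partial P:=D_dP/P$.

\item[(L2)] \emph{Glueing.} Two nullcobordisms $X,X'$ of $C$ have a union $X\cup X'$, which is a $d$-dimensional Poincar\'e complex with underlying object $X\times_CX'$. The map $\fib(X\to C)\to X\cup X'$ is dual to the projection to $X$. In $L_d(\cE)$ we have $[X\cup X']+[X'\cup X'']=[X\cup X'']$, so that $[X\cup X]=0$.

\item[(L3)] \emph{Surgery.} A nullhomotopy of $\theta|_U$ lifts $i$ to a map $U\to U^\perp$. It gives $P'=U^\perp/U$ a structure whose pullback to $U^\perp$ is $\theta|_{U^\perp}$. We have $\partial P'\simeq\partial P$ and $[D_dP\cup D_dP']=0$. If $P$ is Poincar\'e then $P\leftarrow U^\perp\to P'$ is a cobordism, the \emph{trace}. Every cobordism $P\leftarrow W\to P'$ is a trace, with $U=\fib(W\to P')$.

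\item[(L4)] \emph{The $L$-spectrum.} There is a functorial spectrum $\mathbf L(\cE,\cQ)$ with homotopy groups $L_*(\cE)$. In its infinite loop space, $0$-dimensional Poincar\'e complexes give points and cobordisms give paths. Direct sum gives addition and glueing gives concatenation.
\end{enumerate}

\begin{lemma}[Splitting]\label{lem:split}
Let $P$ be a $d$-dimensional complex and $U\to P$ any map. Give $U$ and $U^\perp$ the restricted structures. Then $\partial(U^\perp)\simeq\partial P\oplus-\partial U$. If $P$ is Poincar\'e, then $[P]=[D_d(U^\perp)\cup D_d(-U)]$.
\end{lemma}

\begin{proof}
The structure of $P\oplus-U$ vanishes on the diagonal copy $\Delta$ of $U$. The projection $\Delta^\perp\to U$ is a retraction of $\Delta\to\Delta^\perp$, and its fibre is $U^\perp$. So the effect of surgery on $\Delta$ is $U^\perp$ with the restricted structure. Now apply (L3).
\end{proof}

\begin{lemma}[Surgery on the lowest weight]\label{lem:surgery}
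Let $P$ be a $d$-dimensional complex in $\cE$.
\begin{enumerate}
\item[(i)] Suppose $\cE$ has a bounded weight structure, $D$ preserves the heart, and $\cQ$ is connective on the heart. If $d\geq0$, then $P$ can be changed by surgeries to have weights $\geq-d$.
\item[(ii)] Suppose $\cE=\cT$ and $A$ contains a half-unit. If $2e\geq d+1$, then $P$ can be changed by surgeries in $\cT$ to have weights $\geq-e$.
\end{enumerate}
In either setting, if $P$ and $\partial P$ have weights $\geq-d$, then $P$ and $D_dP$ have weights in $[-d,0]$.
\end{lemma}

\begin{proof}
Suppose $P$ has weights $\geq-m$, where $m>d$ in case (i) and $m>e$ in case (ii). Surgery on $Z\to P$ has effect an extension of $P/Z$ by $\Sigma^{-1}D_dZ$. By induction, it suffices to find $Z\to P$ such that these two objects have weights $>-m$ and $\pi_d\cQ(Z)=0$.

For (i), take $Z=\Sigma^{-m}B$, with $B$ in the heart and $P/Z$ of weights $>-m$. Then $\Sigma^{-1}D_dZ$ has weight $m-d-1\geq0$. By \eqref{eq:linear}, $\Lambda(B)$ is connective and hence $\cQ(Z)$ is $m$-connective.

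For (ii), choose finitely many generators of $H_{-m}(P)$, killed by elements $\sigma_i\in S$. They give a map $Z\to P$, surjective on $H_{-m}$, where $Z$ is the sum of the complexes $\sigma_i:A\to A$ in degrees $1-m$ and $-m$. The dual $D_dZ$ has weights $\geq m-d-1$, and $m-d-1\geq2-m$ because $2m\geq d+3$. So $\Sigma^{-1}D_dZ$ has weights $>-m$ and $[Z,D_dZ]=0$. Now use Lemma \ref{lem:half}.

For the last claim, $D_dP$ is an extension of $\partial P$ by $P$, so has weights $\geq-d$. Duality gives the upper bounds.
\end{proof}

With a half-unit, part (ii) and skew-suspension identify $L_n(\cT)$ with the group $L^{n+1}(A,S,\eps)$ of \cite[\S3.2]{Ran81} and \cite[\S4.4]{Or1}. The map $j:L_n(\cT)\to L^n(A,\eps)$ is induced by the inclusion $\cT\subset\cP$.

\section{Double $L$-theory}\label{sec:DL}

\subsection{The torsion $DL$-groups and the $D\Gamma$-groups}

Fix $n\geq0$, and let $\cB\subset\cT$ consist of the objects with weights in $[-n,1]$. It is closed under sums, retracts and $D_{n-1}$. Call an $n$-dimensional Poincar\'e pair $(X,C)$ in $\cP$ \emph{short} if $X$ has weights in $[-n,0]$ and $C$ is $S$-acyclic. Then $C\in\cB$. By (L1), short pairs are the thickenings of the $n$-dimensional $S$-Poincar\'e complexes of \cite{Ran81,Or1}.

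\begin{definition}
A nullcobordism $F\to C$ is \emph{split} if this map has a left homotopy inverse. A short pair $(X,C)$ is \emph{$\partial$-split} if $C$ has a split nullcobordism $F$ with $[X\cup F]=0\in L^n(A,\eps)$.
\end{definition}

For a submonoid $M'$ of a commutative monoid $M$, the quotient $M/M'$ identifies $x$ and $y$ when $x+x'=y+y'$ for some $x',y'\in M'$.

\begin{definition}
Taking homotopy equivalence classes under direct sum, set
\begin{align*}
DL^n(A,S,\eps)&=\frac{\{(n-1)\text{-dimensional Poincar\'e complexes in }\cB\}}{\{\text{those with a split nullcobordism}\}},\\[1ex]
D\Gamma^n(A\to S^{-1}A,\eps)&=\frac{\{\text{short pairs}\}}{\{\partial\text{-split pairs}\}}.
\end{align*}
\end{definition}

Both are groups. Indeed the diagonal $\Delta$ is a split nullcobordism of $C\oplus-C$, and $(X\oplus-X)\cup\Delta\simeq X\cup X$ is nullcobordant. We abbreviate them to $DL^n$ and $D\Gamma^n$.

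\subsection{The effect of a half-unit}

Two nullcobordisms $F_\pm$ of $C$ are \emph{complementary} if $F_+\oplus F_-\to C$ is an equivalence, that is, if $F_+\cup F_-\simeq0$.

\begin{proposition}\label{prop:compare}
Suppose $A$ contains a half-unit. Then every split nullcobordism has a complementary one. A short pair is $\partial$-split if and only if its Thom complex is $\partial$-double-nullcobordant in the sense of \cite[\S5.1]{Or1}. Consequently $DL^n$ and $D\Gamma^n$ are the quotients by the equivalence relations generated by $(A,S)$-double-cobordism and $\partial$-double-cobordism.
\end{proposition}

\begin{proof}
Let $F$ be a split nullcobordism of $(C,\phi)$, and write $C=F\oplus G$. The component $\beta:F\to D_{n-1}G$ of $\phi_0$ is an equivalence, since it is dual to $C/F\to D_{n-1}F$. By Lemma \ref{lem:half}, $\phi|_G$ is the image of some $\psi\in[G,D_{n-1}G]$. Put $g=-\beta^{-1}\psi$. The restriction of $\phi$ along $(g,1):G\to C$ is the sum of $g^*(\phi|_F)=0$ and the image of $\psi+\beta g=0$. Any nullhomotopy of it makes $(g,1)$ a nullcobordism, because the induced map from the cofibre $F$ to $D_{n-1}G$ is $\beta$. It is complementary to $F$.

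By the relative Thom construction \cite[\S4.3]{Or1}, an $S^{-1}A$-nullcobordism of the Thom complex of $(X,C)$ amounts to two pieces of data. These are an $S$-acyclic nullcobordism $F$ of $C$, called the relative boundary, and a nullcobordism $E$ of $X\cup F$. Two of them are $\partial$-complementary when their relative boundaries $F_\pm$ are complementary. In that case $F_\pm$ are split, and $[X\cup F_+]=[X\cup F_-]$ by (L2). Together with the first part this proves the second claim. The positivity requirement of \cite{Or1} is no restriction: Lemma \ref{lem:surgery}(i) lets us take $E$, and hence $\fib(E\to F)$, with weights in $[-n-1,0]$.

Finally, in both settings $x$ is double-cobordant to $y$ exactly when $x\oplus-y$ lies in the submonoid $M'$ being divided out. This implies $[x]=[y]$, and it holds whenever $y=x\oplus x'$ with $x'\in M'$. So it generates our equivalence relation.
\end{proof}

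\section{Double $L$-theory localisation exact sequence}\label{sec:LES}

\subsection{The sequence in low degrees}

\begin{definition}
Let $N^n(A,S)\subset L_n(\cT)$ be the set of classes $[F\cup G]$, where $F$ and $G$ are split nullcobordisms of the same $(n-1)$-dimensional Poincar\'e complex in $\cB$. It is a subgroup, since $-[F\cup G]=[G\cup F]$.
\end{definition}

By Lemma \ref{lem:surgery}(i) and (L3), any nullcobordism $Y$ in $\cP$ of a complex $C\in\cB$ can be replaced by a short pair $(Y^\flat,C)$ with $[Y^\flat\cup Y]=0$. Taking $C=0$, every class in $L^n(A,\eps)$ has a short representative. So there are homomorphisms
\[
Di[Y]=[Y^\flat,0],\qquad D\partial[X,C]=[C],\qquad Dj[C]=[C].
\]

\begin{proposition}\label{prop:low}
The following sequence is exact:
\[
N^n(A,S)\xrightarrow{j}L^n(A,\eps)\xrightarrow{Di}D\Gamma^n\xrightarrow{D\partial}DL^n\xrightarrow{Dj}L^{n-1}(A,\eps).
\]
\end{proposition}

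\begin{proof}
If $(X,C)$ is short and $F$ is a split nullcobordism of $C$, then $(X,C)\oplus-(X\cup F)^\flat$ is $\partial$-split. Hence
\begin{equation}\label{eq:cap}
[X,C]=Di[X\cup F].
\end{equation}
There are three places to check.

\medskip\noindent\underline{$DL^n$:} A complex $C\in\cB$ is nullcobordant in $\cP$ if and only if it bounds a short pair.

\medskip\noindent\underline{$D\Gamma^n$:} Clearly $D\partial\circ Di=0$. Suppose $D\partial[X,C]=0$. Then there is $C'\in\cB$ with a split nullcobordism $F'$, such that $C\oplus C'$ also has a split nullcobordism. The pair $(F'^\flat,C')$ is $\partial$-split, so $[X,C]=[X\oplus F'^\flat,C\oplus C']$. This lies in the image of $Di$ by \eqref{eq:cap}.

\medskip\noindent\underline{$L^n(A,\eps)$:} If $F,G$ are split nullcobordisms of $C$, then $Di[F\cup G]=[F^\flat,C]=0$ by \eqref{eq:cap}. Conversely, suppose $Y$ is short and $Di[Y]=0$. Then there is a pair $(X,C)$ such that both $(X,C)$ and $(Y\oplus X,C)$ are $\partial$-split, say by means of $F$ and $G$ respectively. Thus
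\[
0=[Y]+[X\cup G]=[Y]+[X\cup F]+[F\cup G]=[Y]+[F\cup G].\qedhere
\]
\end{proof}

\subsection{The higher double $L$-groups}

Double cobordism uses only the direct sums in $\cB$. We therefore regard $\cB$ as an additive $\infty$-category and form its \emph{stable envelope} $\cE=\Stab(\cB)$. This is the universal stable $\infty$-category receiving an additive functor from $\cB$. It has a bounded weight structure with heart $\cB$, and $\hom_\cE(B,B')=\tau_{\geq0}\hom_\cP(B,B')$ for $B,B'\in\cB$; see \cite[\S2.3]{BGMN} and \cite{Bon,HS}. The inclusion $\cB\subset\cP$ extends to an exact functor $\Tot:\cE\to\cP$.

By \cite[Theorem 2.19]{BGMN}, restriction is an equivalence from $2$-excisive functors on $\cE^{\mathrm{op}}$ to functors of degree $\leq2$ on $\cB^{\mathrm{op}}$, with values in spectra. So the functor $B\mapsto\tau_{\geq0}\Sigma^{1-n}\cQ(B)$ extends to a functor $\cQ^\oplus$ on $\cE^{\mathrm{op}}$, with a map $\cQ^\oplus\to\Sigma^{1-n}\cQ\circ\Tot$.

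On $\cB$, the cross effect of $\cQ^\oplus$ is $\hom_\cE(B,D_{n-1}B')$. As the cross effect is exact in each variable, it is represented by the exact extension of $D_{n-1}$. Biduality, and compatibility of $\Tot$ with the dualities, hold on $\cB$ and so hold on $\cE$. We have thus built a functor of Poincar\'e categories
\[
\Tot:(\cE,\cQ^\oplus)\to(\cP,\Sigma^{1-n}\cQ).
\]

\begin{definition}
For $r\in\Z$, set
\[
DL^n_r=L_r(\cE),\qquad D\Gamma^n_r=\pi_r\fib\big(\mathbf L(\cE,\cQ^\oplus)\to\mathbf L(\cP,\Sigma^{1-n}\cQ)\big).
\]
\end{definition}

\begin{proposition}\label{prop:heart}
We have $DL^n_0\cong DL^n$. The image of $DL^n_1$ in $L^n(A,\eps)$ is $j(N^n(A,S))$.
\end{proposition}

\begin{proof}
Connective covers do not change infinite loop spaces. So $0$-dimensional Poincar\'e complexes in the heart of $\cE$ are the same as $(n-1)$-dimensional Poincar\'e complexes in $\cB\subset\cP$.

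Next, nullcobordisms $F\to C$ within the heart are the same as split nullcobordisms in $\cB$. Indeed, for a nullcobordism in the heart, the connecting map $C/F\to\Sigma F$ vanishes for reasons of weight. Conversely, a split map has the same cofibre in $\cE$ as in $\cP$. So there is a homomorphism $DL^n\to L_0(\cE)$, and it is surjective by Lemma \ref{lem:surgery}(i).

For the rest of the proof, duals are taken in $\cE$. Let $P$ be a $1$-dimensional complex in $\cE$ with $\partial P$ in the heart. After surgery, $P$ has weights in $[-1,0]$. Choose $U=\Sigma^{-1}B\to P$ with $B$ and $P/U$ in the heart. Then $D_1U$ and $\partial U$ lie in the heart. So does $D_1(U^\perp)=D_1P/U$, as it is an extension of $\partial P$ by $P/U$. By Lemma \ref{lem:split}, both $-\partial U$ and $\partial P\oplus-\partial U$ have nullcobordisms in the heart. Hence $[\partial P]=0\in DL^n$, which proves injectivity.

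If $\partial P=0$, the same lemma writes $[P]\in L_1(\cE)$ as the union of two nullcobordisms in the heart. Since $\Tot$ preserves unions, the second claim follows.
\end{proof}

\begin{proof}[Proof (of Theorem \ref{thm:A})]
The sequence is the homotopy exact sequence of the fibre defining $D\Gamma^n_r$. A short pair $(X,C)$ gives a point $C$ of $\Omega^\infty\mathbf L(\cE,\cQ^\oplus)$, together with a path $X$ from its image to $0$. This defines a class $\langle X,C\rangle\in D\Gamma^n_0$, which is additive in the pair.

A split nullcobordism $F$ of $C$ is a path from $C$ to $0$ in $\Omega^\infty\mathbf L(\cE,\cQ^\oplus)$. Moving $C$ along this path shows that $\langle X,C\rangle$ is the image of $[X\cup F]\in L^n(A,\eps)$. So $\partial$-split pairs map to zero, and we obtain a homomorphism $D\Gamma^n\to D\Gamma^n_0$ compatible with $Di$ and $D\partial$. By Propositions \ref{prop:low} and \ref{prop:heart}, both groups are extensions of $\ker Dj$ by $L^n(A,\eps)/j(N^n(A,S))$. The five lemma shows that the homomorphism is an isomorphism. This proves (i) and (ii).

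For (iii), the proof of Lemma \ref{lem:half} shows that $\cQ^\oplus$ is the homotopy orbit, or quadratic, structure of its duality. The algebraic $\pi$--$\pi$ theorem \cite{Lur}, \cite[\S1.2]{CDH3} applies to a connective ring spectrum with a duality preserving f.g.\ projective modules. It says that passage to $\pi_0$ is an isomorphism on quadratic $L$-groups. Now $\cE$ is the filtered union of the categories of perfect modules over $\hom_\cE(B,B)$, for self-dual $B\in\cB$. Passing to the colimit, $\Stab(\cB)\to\Stab(h\cB)$ is an isomorphism on quadratic $L$-groups. The target is the category of finite chain complexes in $h\cB$, whose quadratic $L$-groups are the $4$-periodic groups $L_r(h\cB)$ of \cite[\S1]{Ran92}.
\end{proof}

\section{The kernel of $Di$}\label{sec:kernel}

In this section $R$ is a commutative ring and $A$ is an $R$-algebra with an $R$-linear involution and a half-unit. We assume that $S$ is central. For a flat commutative $R$-algebra $R'$, we write $X_{R'}=R'\otimes_RX$, a complex over $R'\otimes_RA$. Our aim is to show that $N^n(A,S)=L^{n+1}_\lt(A,S,\eps)$.

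\subsection{Unions of split nullcobordisms are locally trivial}

\begin{lemma}\label{lem:fitting}
Suppose that
\begin{enumerate}
\item[(a)] there is a function from the objects of $\cT$ to the non-negative integers which is additive on direct sums and positive on non-zero objects;
\item[(b)] for $U\in\cT$, every $t\in[U,U]$ lies in a commutative subring which is a finite product of local rings.
\end{enumerate}
Then $N^n(A,S)=0$.
\end{lemma}

\begin{proof}
Let $X=F\cup G$, with $F$ and $G$ split nullcobordisms of $C$. Put $U=\fib(F\to C)$, with its map $i:U\to X$. By (L2), $U^\perp=\fib(G\to C)$, and $\omega_U$ and $\omega_{U^\perp}$ are up to sign the maps $U\to F$ and $U^\perp\to G$. Since $F$ and $G$ are split,
\begin{equation}\label{eq:weak}
\omega_U\simeq0\qquad\text{and}\qquad\omega_{U^\perp}\simeq0.
\end{equation}
Suppose $U=U'\oplus U''$ with $i|_{U''}\simeq0$. Then $U'^\perp\to X$ factors through $U^\perp$, so $U'$ also satisfies \eqref{eq:weak}. By (a), we may therefore assume that $i$ vanishes on no non-zero summand of $U$.

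By Lemma \ref{lem:half} we can do surgery on $U$. This gives a map $\alpha:U\to U^\perp$ over $X$, with cofibre a Poincar\'e complex $X'$ cobordant to $X$. Dualising the definition of $U^\perp$ gives a fibre sequence $U\to X\to D_n(U^\perp)$. As $\omega_{U^\perp}\simeq0$, there is also a map $\beta:U^\perp\to U$ over $X$. Put $t=\beta\alpha$, so that $i(1-t)\simeq0$.

Idempotents split in $\cT$. So (b) gives a $t$-invariant decomposition $U=U'\oplus U''$, with $t$ invertible on $U'$ and $1-t$ invertible on $U''$. Then $i|_{U''}\simeq0$, whence $U''=0$ and $t$ is invertible. It follows that $\alpha$ is split injective and $U^\perp\to X'$ is split surjective. The duality map of $X'$ pulls back to $\omega_{U^\perp}\simeq0$, so it is itself null. It is also an equivalence. Thus $X'\simeq0$ and $[X]=0$.
\end{proof}

\begin{proposition}\label{prop:easy}
Under the hypotheses of Theorem \ref{thm:B}, $N^n(A,S)\subset L^{n+1}_\lt(A,S,\eps)$.
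\end{proposition}

\begin{proof}
Base change preserves split nullcobordisms, so it suffices to check (a) and (b) for $A^h_\p$. Let $Z$ be the centre of $A$ and put $Z^h=R^h_\p\otimes_RZ$. By flatness, the fixed ring of $Z^h$ is $R^h_\p$. So $Z^h$ is integral over $R^h_\p$ and has at most two maximal ideals.

The ring $A^h_\p$ is finite over $Z^h$, so its quotient by the Jacobson radical $J$ is semisimple. The length of $H_*(U/JU)$ satisfies (a), by Nakayama's lemma. By the Cayley--Hamilton theorem, any $t\in[U,U]$ is integral over $Z^h$, and so over $R^h_\p$. Then $R^h_\p[t]$ is a finite algebra over a henselian local ring, hence a finite product of local rings. This is (b).
\end{proof}

\subsection{The ideal of a Poincar\'e complex}

Now consider cobordisms $X\leftarrow W\to X'$ of $n$-dimensional Poincar\'e complexes in $\cT$. The map $\omega_W:W\to D_nW$ is the same, up to homotopy, whether it is pulled back from $X$ or from $X'$.

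Call $W$ \emph{connected} if $U=\fib(W\to X')$ has weights in $[-n-1,0]$. The other fibre is $\fib(W\to X)=D_{n+1}U$, which then has weights in the same range. So the reverse of a connected cobordism is connected. So is a composite $W\times_{X'}W'$ of connected cobordisms, because its fibre is an extension of the two fibres.

\begin{definition}
For an $n$-dimensional Poincar\'e complex $X$ in $\cT$, let
\[
I(X)=\{a\in R\mid a\,\omega_W\simeq0\text{ for some connected cobordism }W\text{ starting at }X\}.
\]
\end{definition}

\begin{lemma}\label{lem:ideal}\
\begin{enumerate}
\item[(i)] Let $W_1,W_2$ be connected cobordisms starting at $X$. There is a third, $W$, such that $W\to X$ factors through $W_1$, and $\omega_W$ is a pullback both of $\omega_{W_1}$ and of $\omega_{W_2}$. Hence $I(X)$ is an ideal, and any finite subset of it annihilates a single $\omega_W$.
\item[(ii)] If $X$ has weights $\geq-n-1$ and $[X]=0\in L_n(\cT)$, there is a connected cobordism from $X$ to $0$. In particular $1\in I(X)$.
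\item[(iii)] If $1\in I(X)$, then $[X]\in N^n(A,S)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), compose $W_1$, the reverse of $W_1$, and $W_2$. The map $\omega_W$ can be pulled back from any of the ends or junctions of this composite.

For (ii), apply Lemma \ref{lem:surgery}(ii), with $d=e=n+1$, to the Thom complex of a nullcobordism. A cobordism to $0$ has $\omega_W\simeq0$.

For (iii), write a connected $W$ with $\omega_W\simeq0$ as the trace of a surgery on $U\to X$. Then \eqref{eq:weak} holds, so the nullcobordisms $D_n(-U)$ and $D_n(U^\perp)$ of Lemma \ref{lem:split} are split. Their common boundary has underlying object $D_nU\oplus\Sigma U$, which lies in $\cB$. Their union represents $[X]$.
\end{proof}

We need $I(X)$ to commute with localisation of $R$. A torsion complex over the localised ring need not extend over $A$, but it does so up to a direct summand, as in \cite{TT}. The next lemma shows that this can be done without enlarging the weights.

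\begin{lemma}\label{lem:extend}
Let $R'$ be a localisation of $R$ and let $a<b$. Let $U'$ be an $S$-acyclic complex over $R'\otimes_RA$ with weights in $[a,b]$. Then $U'$ is a retract of $U_{R'}$, for some $U\in\cT$ with weights in $[a,b]$.
\end{lemma}

\begin{proof}
Take $U'$ concentrated in degrees $a,\dots,b$. It is a summand of a finite free complex in the same degrees. Clearing denominators in the differentials, this free complex is isomorphic to $V_{R'}$ for a free complex $V$ over $A$.

Choose $\sigma\in S$ acting nullhomotopically on $U'$, and let $Y=\fib(\sigma:V\to V)$. This is an $S$-acyclic complex in degrees $a-1,\dots,b$. Now $U'$ is a retract of $\fib(\sigma:U'\to U')$, so there is a split surjection $\rho:Y_{R'}\to U'$.

Let $Z_k=\fib(\sigma^k:V_a\to V_a)$, a complex in degrees $a-1$ and $a$. Then $Z_1$ is a subcomplex of $Y$. There is a chain map $Z_2\to Z_1$ given by $1$ in degree $a-1$ and by $\sigma$ in degree $a$. Put $U=Y/Z_2\in\cT$. It has weights $\leq b$ because $a<b$. It has weights $\geq a$ because $Z_2\to Y$ is surjective on $H_{a-1}$.

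The composite $(Z_2)_{R'}\to Y_{R'}\to U'$ is concentrated in degree $a$, where it is $\sigma$ times a module map. Any such module map is a chain map, as $U'_{a-1}=0$. So the composite is nullhomotopic, and $\rho$ factors through $U_{R'}$.
\end{proof}

\begin{lemma}\label{lem:localise}
If $R'$ is a localisation of $R$, then $I(X_{R'})=I(X)R'$.
\end{lemma}

\begin{proof}
The inclusion $I(X)R'\subset I(X_{R'})$ follows by base change. For the other, let $a\in R$ map into $I(X_{R'})$. By (L3), there is an $S$-acyclic $U'$ with weights in $[-n-1,0]$ and a map $i':U'\to X_{R'}$, such that $\omega_{U'}\simeq0$ and $a\,\omega_{U'^\perp}\simeq0$. Choose a split surjection $\rho:U_{R'}\to U'$ by Lemma \ref{lem:extend}.

Homotopy classes of maps in $\cP$ commute with localisation of $R$. So a unit multiple of $i'\rho$ comes from a map $i:U\to X$, and after clearing a further denominator we have $\omega_U\simeq0$. By Lemma \ref{lem:half} and (L3), $U^\perp$ is a connected cobordism starting at $X$. Since $i'$ factors through $i_{R'}$, the map $(U^\perp)_{R'}\to X_{R'}$ factors through $U'^\perp$. Thus $a\,\omega_{U^\perp}$ vanishes over $R'$, and the image of $a$ lies in $I(X)R'$.
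\end{proof}

Lemmas \ref{lem:ideal} and \ref{lem:localise} already show that Zariski locally trivial classes lie in $N^n(A,S)$. To reach the henselisation we use a transfer.

\begin{proposition}\label{prop:hensel}
Let $(R,\m)$ be a local ring. Let $(X,\phi)$ be an $n$-dimensional Poincar\'e complex in $\cT$ with weights $\geq-n-1$. Suppose that $\m\subset\sqrt{I(X)}$, and that $X_{R^h}$ has an $S$-acyclic nullcobordism. Then $I(X)=R$.
\end{proposition}

\begin{proof}
Put $I=I(X)$, and suppose for a contradiction that $I\subset\m$.

\medskip\noindent\emph{Step 1: a finite extension.} The ring $R^h$ is the filtered colimit of the \'etale $R$-algebras equipped with a map to $R/\m$. An $S$-acyclic nullcobordism is given by finitely many matrices, among them a nullhomotopy of an element of $S$. So there is one over such an \'etale algebra. By the local structure theorem for \'etale algebras \cite[Ch.~V]{Ray}, we may take this algebra to be $\bar R[1/g]$, where $\bar R=R[v]/(h)$ with $h$ monic. Moreover, the map to $R/\m$ sends $v$ to a simple root of $h$.

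By Lemmas \ref{lem:ideal}(ii) and \ref{lem:localise}, some power of $g$ lies in $I(X_{\bar R})$. Since $\m/I$ is a nil ideal, the simple root lifts to $R/I$. This gives a decomposition
\[
\bar R/I\bar R\cong R/I\times R'',
\]
in which the first coordinate of $g$ is a unit. So the idempotent $(1,0)$ lifts to an element $e\in I(X_{\bar R})$.

\medskip\noindent\emph{Step 2: the transfer.} Let $\tr:\bar R\to R$ take the coefficient of $v^{\deg h-1}$. The symmetric form $b(p,q)=\tr(pq)$ on the free $R$-module $\bar R$ is non-singular. Restricting scalars and composing forms with $\tr$ therefore preserves Poincar\'e complexes and connected cobordisms. It takes $X_{\bar R}$ to $X\otimes_R(\bar R,b)$.

Modulo $I$, the product decomposition is orthogonal for $b$. So $c=b(e,e)$ is a unit and
\[
(\bar R,b)=Re\perp E,\qquad Re\cong\langle c\rangle,
\]
where $E$ is free and reduces to $R''$. Let $b_1$ be the form on $\bar R$ which equals $b$ on $Re$ and has $E$ as its radical. Let $b_e(p,q)=\tr(epq)$. These two forms agree modulo $I$.

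By Lemma \ref{lem:ideal}(i), there is a connected cobordism $W$ starting at $X$ such that the matrix entries of $b_1-b_e$ annihilate $\omega_W$. Then $\phi_0\otimes(b_1-b_e)$ pulls back to zero on $W\otimes_R\bar R$. By the same lemma over $\bar R$, there is a connected cobordism $\bar W$ starting at $X_{\bar R}$, such that $e\,\omega_{\bar W}\simeq0$ and $\bar W\to X_{\bar R}$ factors through $W_{\bar R}$. The transfer of $e\,\omega_{\bar W}$ is the pullback of $\phi_0\otimes b_e$. Adding, we find that
\begin{equation}\label{eq:b1}
\phi_0\otimes b_1\ \text{ pulls back to zero on }\bar W.
\end{equation}

\medskip\noindent\emph{Step 3: cancelling $E$.} Put $X_c=X\otimes\langle c\rangle$ and $Y=X\otimes E$. The transfer of $\bar W$ is a connected cobordism starting at $X_c\oplus Y$. By \eqref{eq:b1}, the duality map of $X_c$ pulls back to zero along $\bar W\to X_c\oplus Y\to X_c$.

By Lemma \ref{lem:ideal}(ii), there is a connected cobordism from $0$ to $Y\oplus-Y$. Add the identity cobordism of $X_c$, to get one from $X_c$ to $X_c\oplus Y\oplus-Y$. Follow this by the sum of $\bar W$ and the identity cobordism of $-Y$. The composite $W'$ is a connected cobordism starting at $X_c$, and its map to $X_c$ factors through $\bar W\to X_c$. Hence $\omega_{W'}\simeq0$. Multiplying all structures by $c^{-1}$ gives $1\in I(X)$, a contradiction.
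\end{proof}

\begin{theorem}\label{thm:N}
Under the hypotheses of Theorem \ref{thm:B}, $N^n(A,S)=L^{n+1}_\lt(A,S,\eps)$ for all $n\geq0$.
\end{theorem}

\begin{proof}
One inclusion is Proposition \ref{prop:easy}. For the other, use Lemma \ref{lem:surgery}(ii) to represent a locally trivial class by a complex $X$ with weights $\geq-n-1$. Suppose $I(X)$ is proper, and let $\p$ be a prime minimal over it. By Lemma \ref{lem:localise}, the radical of $I(X_{R_\p})$ is the maximal ideal of $R_\p$. This contradicts Proposition \ref{prop:hensel}. So $1\in I(X)$, and Lemma \ref{lem:ideal}(iii) applies.
\end{proof}

\begin{proof}[Proof (of Theorem \ref{thm:B})]
By Proposition \ref{prop:low} and Theorem \ref{thm:N}, only exactness at $L^{n-1}(A,\eps)$ remains. By Lemma \ref{lem:surgery}(ii), with $d=n-1$ and $e=n$, every class in $L_{n-1}(\cT)$ has a representative in $\cB$. So $Dj$ has the same image as $j:L^n(A,S,\eps)\to L^{n-1}(A,\eps)$. By the classical sequence \cite[\S3.2]{Ran81}, this image is the kernel of the map to $\Gamma^{n-1}(A\to S^{-1}A,\eps)$. For $n=0$ the last two groups are interpreted by periodicity.
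\end{proof}

\subsection{Examples}

\begin{corollary}\label{cor:dimone}
Let $A$ be a commutative Noetherian ring with a half-unit. Suppose $A/\sigma A$ is Artinian for all $\sigma\in S$, as happens when $\dim A\leq1$. Then $N^n(A,S)=0$ and $Di$ is injective for all $n\geq0$.
\end{corollary}

\begin{proof}
Apply Lemma \ref{lem:fitting}. For (a), use the length of $H_*(U)$. For (b), the ring $[U,U]$ is a finite algebra over some $A/\sigma A$, so the subalgebra generated by $t$ is commutative and Artinian.
\end{proof}

\begin{example}[Knot theory]
Let $A=\Z[z,z^{-1},(1-z)^{-1}]$, let $S$ be the set of Alexander polynomials, and let $\eps=\pm1$. The group $L^{n+1}(A,S,\eps)$ vanishes for $n$ even, and for $n$ odd it is the Witt group of integral Seifert forms; see \cite[\S7.9]{Ran81} and \cite[\S6.3]{Or1}. This Witt group injects into its rational analogue \cite{Lev}. So $N^n(A,S)$ injects into $N^n(\Q\otimes A,S)$, which is zero by Corollary \ref{cor:dimone}. Thus $Di$ is injective in this case.
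\end{example}

\begin{example}[Tori]
Let $A=\R[z_1^{\pm1},\dots,z_d^{\pm1}]$, with $d\geq1$ and $\overline{z_i}=z_i^{-1}$. Take $S=A\setminus\{0\}$ and $\eps=1$. By the Laurent splitting theorem, $L^n(A)$ is free abelian on the classes $T_J$ of the coordinate tori, where $J\subset\{1,\dots,d\}$ and $|J|\equiv n\pmod4$. We claim that $\ker Di$ is spanned by the $T_J$ with $|J|\geq2$.

As in Example \ref{ex:torus}, each such $T_J$ is the mapping torus of an automorphism of an $S$-acyclic complex, so lies in $j(N^{|J|}(A,S))$. It then lies in $j(N^n(A,S))$, because Theorem \ref{thm:N} shows that $N^n(A,S)$ is $4$-periodic.

For the converse, let $K_i$ be the field generated over $\R$ by the $z_k$ with $k\neq i$. By Corollary \ref{cor:dimone}, $\ker Di$ maps to zero in $L^n(K_i[z_i^{\pm1}])=L^n(K_i)\oplus L^{n-1}(K_i)$. The classes $T_{\{k\}}$ with $k\neq i$ map to zero, since $1-z_k$ becomes a unit. The classes $T_\emptyset$ and $T_{\{i\}}$ map to $\langle1\rangle\in L^0(K_i)$, which has infinite order because its multiples are anisotropic. This proves the claim. For $d\geq5$ the map $Di$ is not injective for any $n$.
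\end{example}

\begin{corollary}
Let $A$ be a regular domain of finite dimension, containing a field of characteristic different from $2$. Give it the trivial involution, and take $S=A\setminus\{0\}$ and $\eps=1$. Then $\ker Di\subset L^n(A)$ consists of the classes of Poincar\'e complexes whose homology is supported in codimension at least $2$. For $n\equiv1,2\pmod4$ the map $Di$ is zero.
\end{corollary}

\begin{proof}
Let $\cT^{(2)}\subset\cT$ consist of the complexes supported in codimension at least $2$. The Verdier quotient $\cT/\cT^{(2)}$ is the direct sum of the torsion categories of the rings $A_\q$, for $\q$ of height one \cite[\S7]{BW}. So there is an exact sequence
\[
L_n(\cT^{(2)})\to L^{n+1}(A,S)\to\bigoplus_\q L^{n+1}(A_\q,S).
\]
By Corollary \ref{cor:dimone} applied to each $A_\q$, the group $N^n(A,S)$ lies in the image of $L_n(\cT^{(2)})$.

Conversely, let $\p$ be any prime and let $K$ be the fraction field. The $L$-groups of $A_\p$ and of $K$ vanish in degrees not divisible by $4$ \cite[Theorem 5.6]{Bal}. Also $W(A_\p)$ injects into $W(K)$, with image the intersection of the $W(A_\q)$ over the height one primes $\q\subset\p$ \cite{OP,BGPW}. So $L^{n+1}(A_\p,S)$ is $W(K)/W(A_\p)$ for $n\equiv3\pmod4$, and is zero otherwise. In every case it injects into $\prod_{\q\subset\p}L^{n+1}(A_\q,S)$. Hence classes coming from $\cT^{(2)}$ are locally trivial, and Theorem \ref{thm:N} gives the first claim.

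For $n\equiv1,2\pmod4$ every torsion class is locally trivial, and $j$ is surjective because $L^n(K)=0$.
\end{proof}

\section{Comparison with double Witt groups}\label{sec:witt}

Now let $A$ be any ring with involution containing a half-unit, and take $n=0$. The objects of $\cB$ are the $S$-torsion modules of homological dimension one. Its $(-1)$-dimensional Poincar\'e complexes are the non-singular $\eps$-symmetric linking forms \cite[3.4.1]{Ran81}, and split nullcobordisms are split lagrangians. So $DL^0(A,S,\eps)=DW^\eps(A,S)$.

A short pair is the thickening of an $S$-non-singular form on a f.g.\ projective module $K$. We use the form to regard $K\subset K^*$ as lattices in $S^{-1}K$, so that the boundary is $K^*/K$. The union with a lagrangian of $K^*/K$ is its preimage in $K^*$, which is a non-singular form. By Proposition \ref{prop:compare}, $K$ is $\partial$-split exactly when there are non-singular lattices $K_\pm$, vanishing in $W^\eps(A)$, with
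\begin{equation}\label{eq:lattices}
K_+\cap K_-=K,\qquad K_++K_-=K^*.
\end{equation}

The group $D\Gamma^\eps(A\to S^{-1}A)$ of \cite[\S2.4]{Or1} has the same generators, but a smaller class of trivial objects. These are the \emph{$\partial$-hyperbolic} forms. They have projective submodules $L_\pm\subset K$, which become lagrangians over $S^{-1}A$, such that the sequence
\begin{equation}\label{eq:dhyp}
0\to L_+\oplus L_-\to K\oplus K^*\to L_+^*\oplus L_-^*\to0
\end{equation}
is exact. The maps are $(x,y)\mapsto(x+y,y)$ and $(u,v)\mapsto((v-u)|_{L_+},v|_{L_-})$. Such forms are $\partial$-double-nullcobordant, so there is a surjection $D\Gamma^\eps\to D\Gamma^0$ \cite[\S5.4]{Or1}. The reduced group $\widetilde{D\Gamma}^\eps$ is the quotient of $D\Gamma^\eps$ by its kernel.

\begin{lemma}\label{lem:dhyp}
Suppose non-singular lattices $K_\pm$ satisfy \eqref{eq:lattices} and have lagrangians $F_\pm$ with $F_\pm+K=K_\pm$. Then $K$ is $\partial$-hyperbolic.
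\end{lemma}

\begin{proof}
Put $L_\pm=F_\pm\cap K$. Then $K/L_\pm\cong K_\pm/F_\pm$ is projective, so $L_\pm$ is a summand of $K$. Its annihilator in $K^*$ is $(K_\pm/F_\pm)^*=F_\pm$, so $L_\pm^*=K^*/F_\pm$. The first map of \eqref{eq:dhyp} is injective and the composite is zero.

If $(u,v)$ maps to zero, then $v\in F_-$ and $v-u\in F_+$. So $v\in K_+\cap K_-=K$, whence $v\in L_-$ and $u-v\in L_+$. This is exactness in the middle.

Finally, let $p,q\in K^*=F_++F_-+K$, and write $q-p=f_++f_-+u$ accordingly. Then $(u,q-f_-)$ maps to the class of $(p,q)$.
\end{proof}

\begin{proof}[Proof (of Theorem \ref{thm:C})]
Taking $K_\pm=K$ in Lemma \ref{lem:dhyp} shows that non-singular metabolic forms are $\partial$-hyperbolic. Now let $K$ be $\partial$-split, with lattices $K_\pm$ as in \eqref{eq:lattices}. After adding a non-singular metabolic form to $K$, we may assume that both $K_\pm$ are metabolic.

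Consider $K'=K\oplus-K_+\oplus-K_-$ and the lattices $K'_\pm=K_\pm\oplus-K_+\oplus-K_-$. Let $F_\pm\subset K'_\pm$ be the sum of the diagonal of $K_\pm\oplus-K_\pm$ and a lagrangian of the remaining summand. Then $F_\pm+K'=K'_\pm$, so $K'$ is $\partial$-hyperbolic by Lemma \ref{lem:dhyp}. Hence $[K]=[K']=0\in D\Gamma^\eps(A\to S^{-1}A)$.

Therefore $D\Gamma^\eps\to D\Gamma^0$ is an isomorphism. The long exact sequence is the case $n=0$ of Theorem \ref{thm:A}.
\end{proof}

\end{document}
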